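\documentclass[aps]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{{\bf Stability reversal of discrete breathers in a forced-damped array of coupled pendula: Reduction, Thresholds and Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on-site and inter-site breathers exchange stability in the infinite chain of damped, horizontally shaken pendula. Such reversals were previously known in this chain from computation and experiment. The proof treats weak coupling with dominant inter-site damping, and breathers of twice the driving period. We obtain both thresholds and a formula for the critical Floquet multiplier, and we control the rest of the spectrum. The thresholds enclose a bistable window that is exponentially narrow in the breather width. The restoring rate of the lattice changes sign at each threshold, although the Peierls--Nabarro energy difference stays strictly positive.
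\end{abstract}

\maketitle

{\it Introduction.} A nonlinear lattice can sustain time-periodic vibrations that remain localized in space. These discrete breathers were proved to exist at weak coupling in \cite{MA} and have been observed in many physical systems \cite{FG}. The fundamental ones are centered on a site \cite{ST} or between two sites \cite{Page}, and usually only one of the two is stable.

In some lattices the two modes trade roles as a parameter varies \cite{AC,hadz}. This is normally associated with a zero of their energy difference, the Peierls--Nabarro (PN) barrier \cite{JJ}. For damped, driven lattices, related symmetry-breaking bifurcations were computed in \cite{Marin}. Cuevas, English, Kevrekidis and Anderson \cite{CEKA} then observed a reversal in a horizontally shaken pendulum chain and reproduced it numerically. Later work mapped the stability ranges in that chain and found subharmonic breathers \cite{Xu,Palmero}. In a different model, the parametrically driven discrete nonlinear Schr\"odinger (DNLS) equation, perturbation theory and numerics show that driving can destabilize on-site modes and stabilize inter-site ones \cite{SHK,SSC}. We know of no proof of a reversal for the pendulum chain.

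Here we give such a proof for the full equations of \cite{CEKA}, with both kinds of damping. It also shows that a reversal does not require the PN energy difference to vanish. Our breathers are small, period-doubled modes on a uniformly oscillating background. They are not the period-one breathers at coupling $C\approx0.8$ measured in \cite{CEKA}, and we do not prove that particular reversal. We first describe the model and the resonance that we use. We then derive an amplitude equation and study its profiles, after which we state and prove the theorem and discuss its consequences.

\medskip
{\it Model Setup.} In dimensionless form the chain obeys
\begin{equation}\label{eq:chain}
\ddot\theta_n+\sin\theta_n-C\Delta\theta_n+\alpha\dot\theta_n-\alpha_2\Delta\dot\theta_n+F\omega^2\cos(\omega t)\cos\theta_n=0,\qquad n\in\mathbb Z,
\end{equation}
where $\Delta\theta_n=\theta_{n+1}-2\theta_n+\theta_{n-1}$. With $\tau=\omega t/2$, $m=4/\omega^2$, $f=4F$ and $c=\cos2\tau$, this becomes
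\begin{equation}\label{eq:tau}
\theta_n''+m\sin\theta_n+fc\cos\theta_n=mC\Delta\theta_n-\sqrt m\,(\alpha-\alpha_2\Delta)\theta_n'.
\end{equation}
The drive has period $\pi$ in $\tau$. We write $\av{\cdot}$ for the mean over $\tau$.

For $m^2+f^2<16$ there is a unique uniform solution $\Theta_\alpha$ with $\Theta_\alpha(\tau+\pi/2)=-\Theta_\alpha(\tau)$. Indeed, on this class $\partial^2+\sqrt m\,\alpha\partial$ has an inverse of $L^2$ norm at most $1/4$, while the nonlinearity has Lipschitz constant at most $\sqrt{m^2+f^2}$. The solution is analytic in the parameters, and $\Theta=\Theta_0$ is even.

A breather is a periodic solution that differs from $\Theta_\alpha$ by an $\ell^2$ sequence. It is on-site or inter-site according to its center of reflection symmetry. It is asymptotically stable in $\ell^2$ if its Floquet spectrum lies strictly inside the unit circle, and unstable if an isolated multiplier lies outside.

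Define
\[
s=m\sin\Theta+fc\cos\Theta=-\Theta'',\qquad g=m\cos\Theta-fc\sin\Theta,\qquad H=\partial^2+g .
\]
Let $d(m,f)$ be the largest eigenvalue of $H$ on functions with $\zeta(\tau+\pi/2)=i\zeta(\tau)$. We work at the resonance $d=0$, where $H\zeta=0$ has a solution of twice the driving period. We normalize it as $\zeta=e^{i\tau}(1+v)$ with $\av v=0$. We put $\rho=|\zeta|^2$ and denote the constant Wronskian by $W=\im(\bar\zeta\zeta')$.

For real $\pi$-periodic $r$, let $[r]=\av{rH^{-1}r}$, with $H$ inverted on $\pi$-periodic functions. The effective nonlinearity is the quartic form
\begin{equation}\label{eq:Q}
Q(\psi)=\av{g\xi^4}+3[s\xi^2]=A|\psi|^4+B\,\re\psi^4,\qquad \xi=\re(\psi\bar\zeta).
\end{equation}
The second expression holds because $\tau\to\tau+\pi/2$ and $\tau\to-\tau$ make $Q$ invariant under $\psi\to i\psi$ and $\psi\to\bar\psi$. The reversal will occur near $B/A=1/3$. Reaching this value takes a finite drive, so explicit bounds are needed.

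\medskip
{\bf Lemma 1.} {\it The resonance $d=0$ holds on an analytic curve $m=m_0(f)$, $0\le f\le f_1$, with $m_0(0)=1$. Along it the quantities above are well defined, and
\[
1\le m_0\le1.53,\qquad \partial_mg>0,\qquad 0<W\le\av\rho,\qquad A>0 .
\]
The ratio $B/A$ is $0$ at $f=0$, positive for $f>0$, and $3/7$ at $f=f_1$.}

{\it Proof.} Let $\|\cdot\|$ be the sum of the moduli of the Fourier coefficients. This norm is submultiplicative and dominates the supremum. Write $\Theta=ac+y$, where $y$ has frequencies at least $6$, and put $b=\|\Theta\|$. Write $g=g_0+\tilde g$ with $g_0=\av g$, and put $G=\|\tilde g\|$. Consider a resonant point with $m>0$, $f\ge0$ and $b\le1/2$.

(a) {\it The background.} The function $\Theta$ vanishes at $\pm\pi/4$, and between these points
\[
-\Theta''-m(\sin\Theta/\Theta)\Theta=fc\cos\Theta\ge0 .
\]
Since $m<4$, the maximum principle gives $c\Theta\ge0$. Hence $cs\ge0$ and $g\le m$. The variational bounds $g_0-1\le d\le\max g-1$ then give $g_0\le1\le m$. Next,
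\[
2a=\av{cs}\ge\frac{ma\sin b}{2b}+\frac{f\cos b}2,\qquad 1\ge g_0\ge m\Big(1-\frac{b^2}4\Big)-\frac{fa}2 ,
\]
so $f\le3.47a$ and $m\le1.53$. Therefore
\[
\|s-m\Theta-fc\|\le m(\sinh b-b)+f(\cosh b-1)\le0.51b ,
\]
and $36\|y\|\le\|y''\|\le m\|y\|+0.51b$. It follows that
\[
a\ge0.985b,\qquad \|y''\|\le0.54b,\qquad \|s\|\le4.54b ,
\]
\[
G\le m(\cosh b-1-a^2/4)+f(\sinh b-a/2)\le2.4b^2\le0.6 .
\]

(b) {\it The resonant solution.} For $\zeta=e^{i\tau}\sum_jv_je^{4ij\tau}$, the equation $H\zeta=0$ reads
\[
\big((1+4j)^2-g_0\big)v_j=\big(\tilde g\,(v_0+v)\big)_j ,
\]
where $v$ contains the terms $j\ne0$. The factor on the left is at least $8$ for $j<0$ and at least $24$ for $j>0$. Since $\tilde g$ is even, $\|v\|\le|v_0|G/12+G\|v\|/8$. Thus $v_0\ne0$ and the eigenvalue is simple. With $v_0=1$ the $v_j$ are real, and
\[
\|v\|\le0.22b^2\le0.055 .
\]
The equation for $j=0$ gives $g_0\ge1-G\|v\|/2\ge0.98$. So $0<g<4$, and $H$ is invertible on $\pi$-periodic functions. The phase of $\zeta$ has derivative $W/\rho$, with mean $1$. Hence $W=1/\av{1/\rho}\in(0,\av\rho]$.

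(c) {\it Continuation.} From $-H\partial_m\Theta=\sin\Theta$ we get $\|\partial_m\Theta\|\le\sinh b/(4-g_0-G)\le0.22$. Therefore
\[
\partial_mg=\cos\Theta-s\,\partial_m\Theta\ge0.87-2.27\cdot0.22>0,
\]
and $\partial_md>0$. The resonance through $(m,f)=(1,0)$ thus continues as an analytic graph over $f$ while $b\le1/2$. Since $f\le3.47b$, the graph reaches $b=1/2$.

(d) {\it A lower bound for $B$.} Put $r_0=s\rho/2$ and $r_1+ir_2=s\zeta^2/2$. The function $r_0$ changes sign under $\tau\to\tau+\pi/2$. The functions $r_1$ and $r_2$ are $\pi/2$-periodic, and even and odd respectively. These three classes are orthogonal and invariant under $H$, which is negative on those of $r_0$ and $r_2$.

We have $s\xi^2=r_0+r_1$ for $\psi=1$, and $s\xi^2=r_0+r_2$ for $\psi=e^{i\pi/4}$. Subtracting the two values of $Q$ gives
\[
2B\ge\tfrac14\av{g\zeta^4}+3[r_1],\qquad |\av{g\zeta^4}|\le G/2+(1+\|v\|)^4-1\le2.16b^2 .
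\]
Let $\mu=\av{r_1}$ and $\tilde r=r_1-\mu$. Every Fourier coefficient of $s$ has modulus at most $2a$, so
\[
\mu\ge a(1-2\|v\|-\|v\|^2)\ge0.87b,\qquad \|r_1\|\le2.53b .
\]
Consequently $\|\tilde r-\mu\tilde g\|\le\|r_1\|-(1-G)\mu\le2.2b$. Let $M\ge16-1.53$ be the compression of $-H$ to $\pi/2$-periodic functions of zero mean. Eliminating the zero-mean part of $H^{-1}r_1$ gives
\[
[r_1]=\max_{t\in\mathbb R}\Big\{2t\mu-g_0t^2-\av{(\tilde r-t\tilde g)M^{-1}(\tilde r-t\tilde g)}\Big\}.
\]
Take $t=\mu$, and use $\av{x^2}\le\|x\|^2/2$ for real $x$ of zero mean. This yields $[r_1]\ge0.58b^2$, and hence $B\ge0.6b^2$.

(e) {\it An upper bound for $A-B$.} Let $b=1/2$ and $\psi=e^{i\pi/4}$. Then $A-B\le\av{g\xi^4}+3[r_0]$ and $|\xi-\cos(\tau-\pi/4)|\le0.055$. Minkowski's inequality with weight $g$ gives
\[
\av{g\xi^4}\le\big((3/8+G/16)^{1/4}+0.055\big)^4\le0.54 .
\]
Also $\av{r_0c}\ge0.945^2a\ge0.439$ and $-\av{cHc}=2-\av{gc^2}\le1.66$. By the Cauchy--Schwarz inequality, $3[r_0]\le-3(0.439)^2/1.66<-0.34$. So $A-B\le0.2$ while $B\ge0.15$, which gives $3A\le7B$.

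At $f=0$ we have $A=3/8$ and $B=0$. Take $f_1$ to be the first zero of $3A-7B$. Then $A\ge7B/3>0$ on $(0,f_1]$. \hfill$\square$

\medskip
{\it Theoretical Setup.} We fix the ratios $\nu=\alpha_2/C$ and $h^2=\alpha/\alpha_2$, and let $C$ be small. At a point of the resonance curve define
\[
\eps^2=\frac{\sqrt{m_0}\,\alpha}2,\qquad \gamma=\frac{\nu W}{\sqrt{m_0}\,\av\rho}\in(0,\nu],\qquad D=1-h^{-2}\Delta .
\]
The driving frequency is set slightly below resonance by
\begin{equation}\label{eq:detune}
\frac4{\omega^2}=m_0(f)+\frac{2\eps^2W}{\gamma\av{\rho\,\partial_mg}} .
\end{equation}
This choice makes the linear conservative terms proportional to the damping operator $D$.

Substituting $\theta_n=\Theta_\alpha+\eps\xi_n$ in (\ref{eq:tau}) gives
\[
\xi''+g\xi=R:=\frac\eps2s\xi^2+\eps^2\Big(\frac{g\xi^3}6-g_1\xi+\frac{2\sqrt{m_0}}\nu(1-D)\xi-2D\xi'\Big)+O(\eps^3).
\]
Here $g$ and $s$ are taken on the curve, and $\eps^2g_1$ is the $\pi/2$-periodic change in $g$ caused by detuning and damping. The damping contribution is odd in $\tau$, so (\ref{eq:detune}) gives $\av{g_1\rho}=2W/\gamma$.

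With $\xi=\re(\psi\bar\zeta)$ and $\xi'=\re(\psi\bar\zeta')$ we have $\psi'=i\zeta R/W$. The term of order $\eps$ contains only odd harmonics. It is removed by a near-identity change of variables, which adds $\eps H^{-1}(s\xi^2)/2$ to $\xi$. At order $\eps^2$ the cubic terms then average to $i\,\partial_{\bar\psi}Q/(12W)$. The three linear terms average to $-i\psi/\gamma$, $i(1-D)\psi/\gamma$ and $-D\psi$.

After $\psi$ is rescaled by $\sqrt{6W/\gamma}$, the map over $0\le\tau\le2\pi$ is
\begin{equation}\label{eq:map}
\psi\mapsto\psi+\frac{2\pi\eps^2}\gamma\Phi(\psi)+O(\eps^3),\qquad
\Phi(\psi)=-(\gamma+i)D\psi+i\big(A|\psi|^2\psi+B\bar\psi^3\big).
\end{equation}
For fixed $h$ the operator $D$ is bounded and the vector field is analytic on $\ell^2$. The remainder is therefore $O(\eps^3)$ together with its derivatives on bounded sets. The field $\Phi$ is a lattice version of the normal form for $1{:}4$ resonance \cite{Arnold}.

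The breather profiles will solve the stationary DNLS equation $Du=u^3$. We place the sites at $x_n=hn$ for the on-site case ($\eta=+$) and at $x_n=h(n+\frac12)$ for the inter-site case ($\eta=-$). Lattice sums in $(u,w)$ and $\|u\|_p$ carry the weight $h$. We write
\[
u_n=\int_{-K}^K\hat u(k)e^{ikx_n}dk,\qquad K=\pi/h ,
\]
which identifies sequences with band-limited functions of $x$. Lattice operators are extended by zero to $|k|>K$. Let $U=\sqrt2\,\mathrm{sech}\,x$ and $D_0=1-\partial_x^2$, and for a given profile $u$ let $L_j=D-ju^2$.

For small $h$, the existence of both profiles and an exponentially small upper bound on their energy difference were proved in \cite{JW}. The sign of the translational eigenvalue has been found by formal exponential asymptotics and multiprecision computation; see \cite{KAS} and its references. We need this sign rigorously, and obtain it for every $h$. Positivity in Fourier space is an idea taken from solitary-wave theory \cite{Albert}, as is the moment estimate used below \cite{BL}.

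\medskip
{\bf Lemma 2.} {\it For every $h>0$, the equation $Du=u^3$ has nonzero even solutions $u^\pm\in\ell^2$ such that $\|u^+\|_4<\|u^-\|_4$ and
\[
\sigma_-<3<\sigma_+,\qquad\text{where}\quad \sigma_\pm=\min_{\chi\ \mathrm{odd}}\frac{(\chi,D\chi)}{(\chi,(u^\pm)^2\chi)} .
\]
As $h\to0$, we have $\hat u^\pm\to\hat U$ in $L^1$ and $(u^\pm)^2D^{-1/2}\to U^2D_0^{-1/2}$ in operator norm. Suitably normalized minimizers satisfy $D^{1/2}\chi\to D_0^{1/2}U'$ in $L^2$, and $|\sigma_\pm-3|\le e^{-c_0/h}$ for some $c_0>0$.}

{\it Proof.} (a) {\it Existence.} Let $\mathcal K$ be the cone of real $u$ for which $\hat u$ is even, nonnegative and nonincreasing on $[0,K]$. Such transforms are mixtures of indicators of centered intervals. Their convolutions on the line are therefore even and nonincreasing for $k>0$.

For $0\le k\le K$, a lattice product has transform
\[
(\hat u*\hat w)(k)+\eta\,(\hat u*\hat w)(2K-k).
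\]
For $\eta=-$ this is nonnegative and nonincreasing. For $\eta=+$ it is a mixture of overlap lengths of two arcs on a circle, so the same holds. Thus $\mathcal K$ is closed under products. It is also preserved by $D^{-1}$, because the symbol
\[
D(k)=1+4h^{-2}\sin^2(kh/2)\ge1+4k^2/\pi^2
\]
increases on $[0,K]$.

Maximize $J=\|u\|_4^4$ over $u\in\mathcal K$ with $(u,Du)\le1$. Monotonicity gives the integrable bound
\begin{equation}\label{eq:dom}
\hat u(k)\le\mathrm{const}\,(k+k^3)^{-1/2},\qquad k>0,
\end{equation}
uniformly in $h$. By Helly's theorem, a subsequence of a maximizing sequence has transforms converging in $L^1$. It is bounded in $\ell^2$, so it converges in $\ell^4$ to a maximizer $u$.

Put $w=D^{-1}u^3\in\mathcal K$. Varying along $u+tw$ with $t\ge0$ gives $(w,Dw)\le J^2=(u,Dw)^2$. This forces equality in the Cauchy--Schwarz inequality, so $w=Ju$. Then $u^\eta=u/\sqrt{J_\eta}$ solves $Du=u^3$, and $\|u^\eta\|_4^4=1/J_\eta$.

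An $\ell^2$ solution decays exponentially. Its transform is therefore analytic, and hence positive on $[0,K)$. If $N_4$ is the fourfold convolution of $\hat u$, then
\[
\|u\|_4^4=2\pi\big(N_4(0)+2\eta N_4(2K)\big),\qquad N_4(2K)>0 .
\]
Using the inter-site maximizer's transform as an on-site trial function shows that $J_+>J_-$.

(b) {\it The sign.} Let $u=u^\eta$ and $N=\hat u*\hat u*\hat u$. The equation reads
\begin{equation}\label{eq:fourier}
D(k)\hat u(k)=N(k)+\eta\big(N(k+2K)+N(k-2K)\big).
\end{equation}
Let $\phi$ be the derivative of the band-limited function $u$, so $\hat\phi=ik\hat u$. On the line, $3u^2\phi$ has transform $ikN(k)$. Fold this into $[-K,K]$ and subtract it from $ik$ times (\ref{eq:fourier}). The result is
\begin{equation}\label{eq:alias}
\widehat{L_3\phi}(k)=2iK\eta\,\big(N(2K-k)-N(2K+k)\big).
\end{equation}
Since $\hat u>0$ on $[0,K)$, the function $N$ strictly decreases on $(0,3K)$. The last bracket is thus positive for $0<k<K$. For $\eta=-$ we get $(\phi,L_3\phi)<0$, so $\sigma_-<3$.

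For $\eta=+$, multiplication by $u^2$ acts on odd functions through the kernel $\widehat{u^2}(k-k')-\widehat{u^2}(k+k')$ on $(0,K)^2$. This kernel is nonnegative, because $u^2\in\mathcal K$ and its transform is $2K$-periodic. So the minimizer can be chosen with $-i\hat\chi\ge0$ on $(0,K)$. From $D\chi=\sigma u^2\chi$ we obtain
\begin{equation}\label{eq:sigma}
(\chi,L_3\phi)=(1-3/\sigma)(\chi,D\phi).
\end{equation}
Both inner products are positive, so $\sigma_+>3$.

(c) {\it The limit.} A fixed trial transform bounds $J_\eta$ from below as $h\to0$, so (\ref{eq:dom}) holds for $u^\eta$. The equation gives $\|u\|_2^2\le\|u\|_4^4\le\|\hat u\|_{L^1}^2\|u\|_2^2$, so $\|\hat u\|_{L^1}\ge1$. By Helly's theorem, subsequences of $\hat u^\eta$ converge in $L^1$. Each limit gives an even $H^1$ solution of $D_0u=u^3$ with $u(0)>0$, and hence equals $\hat U$.

It follows that multiplication by $u^2$ is uniformly bounded. It converges in norm to multiplication by $U^2$ on any fixed band $|k|\le k_0$, since the folded part involves only the tail of $\hat u*\hat u$. Outside that band $D^{-1/2}=O(1/k_0)$. This proves the operator convergence.

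In particular, $D^{-1/2}u^2D^{-1/2}$ converges in norm. On odd functions, the limit has the simple largest eigenvalue $1/3$, because $D_0U'=3U^2U'$ and $U'$ has no zero for $x>0$. So $\sigma\to3$, and the minimizers converge as stated.

Finally, let $E(t)=\int\hat u\cosh(tk)\,dk$. The right side of (\ref{eq:fourier}) is at most $3N(k)$, so $(4/\pi^2)E''\le3E^3$. Since $E'(0)=0$ and $E(0)$ is bounded, $E(t_0)$ is bounded for some $t_0>0$ independent of $h$. By monotonicity, $\hat u(k)$ and $N(k)$ are $O(e^{-t_0k})$ for $k\ge1$. Thus (\ref{eq:alias}) is exponentially small, while $(\chi,D\phi)\to(U',D_0U')>0$. Equation (\ref{eq:sigma}) gives the bound on $|\sigma-3|$. \hfill$\square$

\medskip
{\it Results and Discussion.} The drive controls stability through one number $\kappa>1$, defined along the resonance curve by
\begin{equation}\label{eq:kappa}
\frac{8(\kappa+1)}{(\kappa+3)^2}=(1+\gamma^2)\Big(1-\frac{B^2}{A^2}\Big)
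\end{equation}
wherever the right side lies in $(0,1)$. The left side decreases from $1$ to $0$ for $\kappa>1$, and equals $8/9$ at $\kappa=3$.

Let $\nu\le1/4$. By Lemma 1, the right side exceeds $1$ at $f=0$ and is at most $\frac{17}{16}\cdot\frac{40}{49}<\frac89$ at $f=f_1$. Being analytic, it decreases strictly through $8/9$ at some $f_*$. Hence $\kappa$ increases strictly through $3$ at $f_*$.

\medskip
{\bf Theorem.} {\it Fix $0<\nu\le1/4$. There are a closed interval $I$, with $f_*$ in its interior, and a number $h_0>0$ with the following property. Let $0<h<h_0$, $\alpha_2=\nu C$ and $\alpha=h^2\alpha_2$, with $C>0$ sufficiently small depending on $\nu$ and $h$. For $f=4F\in I$, let $\omega$ be given by (\ref{eq:detune}).

Then Eq.~(\ref{eq:chain}) has an on-site breather $\theta^+$ and an inter-site breather $\theta^-$ of period $4\pi/\omega$. They depend continuously on $f$ and satisfy
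\[
\theta^\pm_n=\Theta_\alpha(\tau)+\eps\sqrt{6W/\gamma}\;u_n^\pm\,\re\big(z\bar\zeta(\tau)\big)+O(\eps^2)
\]
in $\ell^2$, with $z\ne0$ given by (\ref{eq:z}). The Floquet spectrum of each lies strictly inside the unit circle, except possibly for one simple real multiplier with an antisymmetric eigenvector. This multiplier is
\begin{equation}\label{eq:mult}
\mu_\pm=1-\eps^2c_\pm\,(\sigma_\pm-3)(\sigma_\pm-\kappa)+O(\eps^3),
\end{equation}
where $c_\pm>0$ and $c_\pm\to4\pi(1+\gamma^2)/(15\gamma^2)$ as $h\to0$. The numbers $\sigma_-<3<\sigma_+$ are interior to $\kappa(I)$, and $\sigma_+-\sigma_-\le2e^{-c_0/h}$.

Consequently, outside intervals of length $O(\eps)$ around $\kappa=\sigma_\pm$:
\begin{itemize}
\item for $\kappa<\sigma_-$, the on-site breather is asymptotically stable and the inter-site one is unstable;
\item for $\sigma_-<\kappa<\sigma_+$, both are asymptotically stable;
\item for $\kappa>\sigma_+$, the on-site breather is unstable and the inter-site one is asymptotically stable.
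\end{itemize}}

{\it Proof.} (a) {\it Exact equilibria.} As for parametrically driven solitons \cite{BBK}, we look for a real profile times a complex constant. Let $u=u^\pm$, and choose $z$ with
\begin{equation}\label{eq:z}
4A|z|^2=(\kappa+3)(1+\gamma^2),\qquad B\bar z^3/z=1-i\gamma-A|z|^2 .
\end{equation}
The two sides of the second equation have equal moduli by (\ref{eq:kappa}), so this equation only fixes the phase of $z$. Since $Du=u^3$, we have $\Phi(zu)=0$.

(b) {\it Linearization.} Put $\psi=z(u+w)$ with $w=p+iq$. By (\ref{eq:z}), the linearization of $\Phi$ is
\[
\mathcal Lw=-(\gamma+i)\big(Dw-3u^2\bar w\big)-(\kappa+3)(1+\gamma^2)u^2q .
\]
Divide by $\gamma+i$, separate real and imaginary parts, and complexify $p$ and $q$. An eigenvalue $\lambda=(1+\gamma^2)\Lambda$ then satisfies
\begin{equation}\label{eq:pq}
\Lambda(\gamma p+q)=-L_3p-\gamma(\kappa+3)u^2q,\qquad \Lambda(p-\gamma q)=L_\kappa q .
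\end{equation}
Eliminate $p$, using $L_3+L_\kappa+(\kappa+3)u^2=2D$. This leaves
\begin{equation}\label{eq:pencil}
\big((1+\gamma^2)\Lambda^2+2\gamma\Lambda D+L_3L_\kappa\big)q=0 .
\end{equation}

(c) {\it The noncritical spectrum.} First take the limit problem, with $D=D_0$, $u=U$ and $\kappa=3$. Its essential spectrum is $-(\gamma\pm i)[1,\infty)$, and the rest consists of isolated eigenvalues. If $\Lambda\ne0$ is an eigenvalue, then $q\ne0$ by (\ref{eq:pq}), and (\ref{eq:pencil}) gives
\[
(1+\gamma^2)\Lambda^2\|q\|_2^2+2\gamma\Lambda(q,D_0q)+\|L_3q\|_2^2=0 .
\]
Hence $\re\Lambda<0$.

For $\Lambda=0$, recall that $\ker L_3$ is spanned by $U'$. So $q$ is a multiple of $U'$, and $L_3p=-6\gamma U^2q$ is solvable only if $q=0$. The kernel is thus spanned by $(p,q)=(U',0)$. A generalized eigenvector would require $L_3q$ to be a nonzero multiple of $U'$, which is impossible. So zero is algebraically simple.

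For all small $h$, the operator $\mathcal L$ equals $-(\gamma+i)D$ plus a uniformly bounded operator. Its numerical range therefore confines the spectrum in $\re\lambda\ge-1$ to a fixed bounded set. In the limit problem, the nonzero spectrum consequently stays a positive distance to the left of the imaginary axis.

By Lemma 2 and a Neumann series, the resolvent of $\mathcal L$ at large positive $\lambda$ converges in norm as $(h,f)\to(0,f_*)$. Resolvents and Riesz projections then converge on compact subsets of the limiting resolvent set \cite{Kato}. We can therefore choose $I$, $h_0$ and $\delta>0$ so that the spectrum lies in $\re\lambda\le-\delta$, apart from one simple eigenvalue near zero. By simplicity, this eigenvalue is real and its eigenvector has a definite parity.

In the limit problem, $(U',0)$ is a null vector for every $f\in I$. The critical eigenvector thus tends to $(U',0)$ as $h\to0$, uniformly on $I$. In particular, it is odd.

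(d) {\it The critical eigenvalue.} Let $\chi$ be the minimizer of Lemma 2 and $\sigma=\sigma_\pm$, so that $L_j\chi=(\sigma-j)u^2\chi$. Take the inner product of both equations (\ref{eq:pq}) with $\chi$, and eliminate $(\chi,u^2q)$. This gives the exact identity
\[
\Lambda\Big((\sigma-\kappa)(\chi,\gamma p+q)+\gamma(\kappa+3)(\chi,p-\gamma q)\Big)=-(\sigma-3)(\sigma-\kappa)\,(\chi,u^2p).
\]
As $h\to0$, the bracket on the left tends to $6\gamma\|U'\|_2^2$. The inner product on the right tends to $(U',U^2U')=\frac45\|U'\|_2^2$. Therefore
\[
\Lambda=-\Big(\frac2{15\gamma}+o(1)\Big)(\sigma-3)(\sigma-\kappa).
\]
The exponentially small factor appears exactly, so the error term cannot change the sign. We decrease $h_0$ so that the prefactor is positive and $\sigma_\pm$ are interior to $\kappa(I)$.

(e) {\it Return to the chain.} Fix $h$. The map (\ref{eq:map}) preserves even sequences, and on these $\mathcal L$ is invertible for all $f\in I$. For small $\eps$, the implicit function theorem gives a fixed point $zu+O(\eps)$. This is the required breather. Its monodromy operator is conjugate to
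\[
1+\frac{2\pi\eps^2}\gamma\big(\mathcal L+O(\eps)\big).
\]
Since $\mathcal L$ is bounded, the spectrum in $\re\lambda\le-\delta$ produces multipliers strictly inside the unit circle. The simple eigenvalue moves by $O(\eps)$, which gives (\ref{eq:mult}). The three regimes follow from $\sigma_-<3<\sigma_+$. \hfill$\square$

\medskip
In \cite{CEKA}, the two changes of stability were found numerically to be almost simultaneous. For the present family this is quantified: the two thresholds are distinct, and their separation is exponentially small in the breather width $1/h$. The interval $I$ does not depend on $h$, so each of the two outer regimes persists over a range of fixed size.

The two factors in (\ref{eq:mult}) have different origins. Without damping, (\ref{eq:pencil}) is $\Lambda^2q=-L_3L_\kappa q$, in which $L_3$ acts as a stiffness and $L_\kappa$ as an inverse mass. The factor $\sigma_\pm-3$ reflects the curvature of the PN potential, and by Lemma 2 it never vanishes. The reversal comes from the inverse effective mass $\sigma_\pm-\kappa$, which changes sign.

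The energies confirm this. The conservative part of $\Phi$ has Hamiltonian $(\psi,D\psi)-\frac h2\sum_nQ(\psi_n)$, whose value at $zu^\pm$ is $|z|^2\|u^\pm\|_4^4/2$. By Lemma 2, the inter-site mode has strictly higher energy throughout, including where it alone is stable.

The pinning of the breathers nevertheless collapses at the reversal. For fixed $\kappa\ne3$, the rate at which a displaced breather returns or departs is of order $\eps^2|\sigma_\pm-3|$. Inside the bistable window both rates are of order at most $\eps^2(\sigma_+-\sigma_-)^2$. They are thus reduced by a further exponentially small factor.

The location of the reversal can be estimated from the expansions in the background amplitude $a$,
\[
f=3a+O(a^3),\quad m_0=1+\tfrac74a^2+O(a^4),\quad A=\tfrac38-\tfrac35a^2+O(a^4),\quad B=\tfrac{171}{128}a^2+O(a^4).
\]
For small $\gamma$, the condition $\kappa=3$ becomes $B/A=1/3$. The truncated series then give $F\approx0.2$ and $\omega\approx1.9$. These two numbers are estimates and play no part in the proof. The rigorous bounds from Lemma 1, in the limit $C\to0$, are $F<0.44$ and $1.6<\omega\le2$.

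\medskip
{\it Conclusions.} We have proved that the forced-damped pendulum chain has a stability reversal between on-site and inter-site breathers, with an asymptotically stable mode on each side. The thresholds are $\kappa=\sigma_\mp$ up to $O(\eps)$, and the mechanism is a sign change of the effective mass at a nonzero PN barrier. The theorem requires small $C$ and small $\alpha/\alpha_2$, whereas the apparatus of \cite{CEKA} has $C\approx0.8$ and $\alpha/\alpha_2\approx4$. A proof for its period-one breathers remains open, as does the construction of traveling breathers near the reversal.

\end{document}
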